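\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}

\title[Generalized fractional Brownian motion]{A short proof of the exact uniform
modulus of continuity and Chung's LIL for the generalized fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Let $X$ be the generalized fractional Brownian motion (GFBM) of Pang and Taqqu, with
parameters $\gamma$ and $\alpha$. Wang and Xiao found the uniform modulus of continuity
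and Chung's law of the iterated logarithm (LIL) away from the origin, both for $X$ and
for its derivative when this exists.

We give a short proof of these two theorems, for all their parameters and with the
constants identified. It starts from a single estimate for the kernel of $X$. It uses no
zero-one law, no spectral analysis and no entropy bound, and it does not assume the
corresponding theorems for fractional Brownian motion. By a separate argument we show
that the modulus $h\ln h^{-1}$ is exact when $\alpha=1/2$, as Wang and Xiao conjectured.

\section{Introduction and main results}

Let $B$ be a white noise on $\R$, that is, a Gaussian random measure controlled by
Lebesgue measure. Pang and Taqqu \cite{PT} obtained the process
\begin{equation}\label{eq:X}
X(t)=\int_{\R}\big((t-u)_+^{\alpha}-(-u)_+^{\alpha}\big)|u|^{-\gamma/2}B(du),\qquad t\ge0,
\end{equation}
as a limit of shot noise processes. Here
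\begin{equation}\label{eq:par}
\gamma\in[0,1),\qquad \alpha\in\Big(-\frac12+\frac\gamma2,\ \frac12+\frac\gamma2\Big),
\end{equation}
and $x_+^\alpha$ means $x^\alpha$ for $x>0$ and $0$ otherwise. We assume \eqref{eq:par}
throughout. The process $X$ is called the generalized fractional Brownian motion (GFBM).
For $\gamma=0$ it is a fractional Brownian motion (FBM), while for $\gamma>0$ its
increments are not stationary.

Ichiba, Pang and Taqqu \cite{IPT} described the paths of $X$ in terms of the
self-similarity index $\alpha-\gamma/2+1/2$. Wang and Xiao \cite{WX} then showed that the
relevant index away from the origin is $\alpha+1/2$. Their proofs of the uniform modulus
and of Chung's LIL \cite[Theorems 1.1 and 1.4]{WX} separate a Riemann-Liouville part from
$X$. They study it by means of metric entropy, a criterion of Meerschaert, Wang and Xiao
\cite{MWX}, Lamperti's transformation, spectral estimates and two zero-one laws.

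The closest work to ours is the recent paper of Li, Tong and Wang \cite{LTW}. For
$\gamma>0$ and $\alpha<1/2$ they write $X(t)$ as $t^{-\gamma/2}$ times an FBM, plus a
remainder which they prove to be continuously differentiable. They then quote the uniform
modulus and Chung's LIL for FBM (see \cite{LS,MR,Tal}) and the existence of its small ball
constant \cite{LL}, and so identify the constants. This reduces the two theorems to their
case $\gamma=0$.

In this paper we prove the two theorems directly, for all parameters and including
$\gamma=0$. For $\nu\in(-1/2,1/2)$, put
\[
c_\nu=\Big(\frac1{2\nu+1}+\int_0^\infty\big[(1+v)^\nu-v^\nu\big]^2dv\Big)^{1/2}.
\]
We begin with the uniform modulus of continuity.

\begin{theorem}\label{thm:unif}
Let $0<a<b<\infty$.
\begin{itemize}
\item[(a).] If $\alpha<1/2$, then
\[
\lim_{r\to0+}\sup_{a\le t\le b}\sup_{0<h\le r}
\frac{|X(t+h)-X(t)|}{h^{\alpha+1/2}\sqrt{\ln h^{-1}}}=\sqrt2\,c_\alpha\,a^{-\gamma/2},
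\quad\text{a.s.}
\]
\item[(b).] If $\alpha=1/2$, then
\begin{equation}\label{eq:crit}
\lim_{r\to0+}\sup_{a\le t\le b}\sup_{0<h\le r}
\frac{|X(t+h)-X(t)|}{h\ln h^{-1}}\le\frac{a^{-\gamma/2}}{\sqrt2},\quad\text{a.s.}
\end{equation}
\item[(c).] If $\alpha>1/2$, then a modification of $X$ is continuously differentiable on
$(0,\infty)$, and
\[
\lim_{r\to0+}\sup_{a\le t\le b}\sup_{0<h\le r}
\frac{|X'(t+h)-X'(t)|}{h^{\alpha-1/2}\sqrt{\ln h^{-1}}}
=\sqrt2\,\alpha\,c_{\alpha-1}\,a^{-\gamma/2},\quad\text{a.s.}
\]
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1(c)]{WX} the upper limit for $\alpha$ is printed as $1/2+\gamma$. It
has to be read together with \eqref{eq:par}, since the integral \eqref{eq:X} does not
exist for $\alpha\ge1/2+\gamma/2$.

To state Chung's LIL, write $\|f\|_\infty=\sup_{|\tau|\le1}|f(\tau)|$. For
$\nu\in(-1/2,1/2)$ consider the FBM
\[
W(\tau)=\int_\R\big((\tau-u)_+^\nu-(-u)_+^\nu\big)B(du),\qquad|\tau|\le1,
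\]
and define
\begin{equation}\label{eq:lambda}
Q=\|W\|_\infty^{-1/(\nu+1/2)},\qquad
\lambda_\nu=\sup\big\{\theta\ge0:\ \E\, e^{\theta Q}<\infty\big\}.
\end{equation}
We show in Proposition \ref{prop:small} that $0<\lambda_\nu<\infty$.

\begin{theorem}\label{thm:chung}
Let $t>0$.
\begin{itemize}
\item[(a).] If $\alpha<1/2$, then
\[
\liminf_{r\to0+}\sup_{|h|\le r}\frac{|X(t+h)-X(t)|}{(r/\ln\ln r^{-1})^{\alpha+1/2}}
=\lambda_\alpha^{\alpha+1/2}\,t^{-\gamma/2},\quad\text{a.s.}
\]
\item[(b).] If $\alpha>1/2$, then
\[
\liminf_{r\to0+}\sup_{|h|\le r}\frac{|X'(t+h)-X'(t)|}{(r/\ln\ln r^{-1})^{\alpha-1/2}}
=\alpha\,\lambda_{\alpha-1}^{\alpha-1/2}\,t^{-\gamma/2},\quad\text{a.s.}
\]
\end{itemize}
\end{theorem}

The last result is a supplement, and the other proofs do not depend on it.

\begin{theorem}\label{thm:crit}
Equality holds in \eqref{eq:crit}.
\end{theorem}

The exactness of this modulus was conjectured in \cite[Remark 1.1(ii)]{WX} and is listed
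as open in \cite{WXs}. Lee and Zhang \cite{LZ} recently gave a general criterion for exact
moduli, based on Slepian's lemma. They used it to obtain the modulus $h\ln h^{-1}$, with
an unspecified constant, for certain stochastic PDEs.

Three observations shorten the proofs of Theorems \ref{thm:unif} and \ref{thm:chung}.
First, $X$ and $X'$ have increments of the same form, and one variance estimate deals with
the weight $|u|^{-\gamma/2}$ in all cases. No smoothness of a remainder is needed.
Second, if gaps are left between the increments, then conditioning on the past loses
almost no variance. The resulting lower bound for the uniform modulus meets the union
bound. Third, along a sparse sequence of scales, the enlargements of the path at $t$ can be
coupled with \emph{independent} copies of $W$. Chung's LIL then comes from the fact that
$\sum_n\PP\{e^{\theta Q}>n\}$ converges exactly when $\E\,e^{\theta Q}<\infty$. In both
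theorems the upper and lower bounds agree, so that no zero-one law is required. Beyond the
basic properties of Wiener integrals and the Borel-Cantelli lemmas, the two proofs quote
only Kolmogorov's continuity theorem and \v Sid\'ak's inequality.

Several ingredients are borrowed. The comparison with the FBM driven by the same noise is
the idea of \cite{LTW}, where the constants in Theorem \ref{thm:unif}(a) and in the
one-sided form of Theorem \ref{thm:chung}(a) were found. Rounding to a finer grid is a
classical way to prove L\'evy's modulus for Brownian motion. Successive conditioning is
used in \cite{MR,MWX}, and Proposition \ref{prop:small} is the known small ball estimate
for FBM \cite{MR,Shao}, which we prove by the standard method (see \cite{LS}). Cutting the
noise into pieces to gain independence appears in \cite{Tal,WXl,KL}. The comparison with a
branching random walk in the proof of Theorem \ref{thm:crit} comes from the study of
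log-correlated fields; see, e.g., \cite{BZ}.

Section 2 contains the variance estimate and the conditioning inequality. Section 3 treats
the small ball probabilities of $W$, and Section 4 constructs the coupling. The theorems
are proved in Section 5. Throughout, $\N$ is a standard normal variable, $\|\cdot\|_2$ is
the norm of $L^2(\PP)$, and $C$ is a finite constant that may change from line to line.

\section{Moment estimates for the increments and one-sided conditioning}

If $\alpha\le1/2$, put $\nu=\alpha$ and $G=X$. If $\alpha>1/2$, put $\nu=\alpha-1$ and
\[
G(t)=\int_\R(t-u)_+^{\nu}|u|^{-\gamma/2}B(du),\qquad t>0,
\]
which exists by \eqref{eq:par}. In both cases $\beta:=\nu+1/2\in(0,1]$, $2\nu-1<\gamma$,
and
\begin{equation}\label{eq:G}
G(t+h)-G(t)=\int_\R k_h(t-u)|u|^{-\gamma/2}B(du),\qquad k_h(x):=(x+h)_+^\nu-x_+^\nu.
\end{equation}
The kernel $k_h(x)$ vanishes for $x\le-|h|$, and
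\begin{equation}\label{eq:k}
k_{rh}(rx)=r^\nu k_h(x)\ \ (r>0),\qquad |k_h(x)|\le C|\nu|\,|h|\,x^{\nu-1}\ \ (x\ge2|h|).
\end{equation}
If $\beta<1$, then $\int_\R k_1^2=c_\nu^2$. For $0<h<1$ define
\[
\sigma(h)=c_\nu h^\beta\ \text{ if }\beta<1,\qquad
\sigma(h)=\tfrac12h\sqrt{\ln h^{-1}}\ \text{ if }\beta=1.
\]

\subsection{Moment estimates}

\begin{lemma}\label{lem:var}
Let $0<a<b<\infty$. Uniformly in $t\in[a,b]$,
\begin{equation}\label{eq:var}
\|G(t+h)-G(t)\|_2\sim t^{-\gamma/2}\sigma(h)\qquad\text{as }h\to0+.
\end{equation}
If $\beta<1$, then for $t\in[a,b]$ and $|h|\le a/4$,
\begin{equation}\label{eq:freeze}
\Big\|G(t+h)-G(t)-t^{-\gamma/2}\int_\R k_h(t-u)B(du)\Big\|_2^2
\le C\big(h^2+|h|^{2\beta+1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<|h|\le a/4$. For $|x|\le a/2$ we have $\big||t-x|^{-\gamma}-t^{-\gamma}\big|\le C|x|$.
Splitting at $x=2|h|$ and $x=a/2$ and using \eqref{eq:k}, we get
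\begin{equation}\label{eq:key}
\begin{split}
&\int_\R k_h(x)^2\,\Big||t-x|^{-\gamma}-t^{-\gamma}{\bf 1}_{\{x\le a/2\}}\Big|\,dx\\
&\quad\le C|h|^{2\beta+1}+C\nu^2h^2\int_{2|h|}^{a/2}x^{2\nu-1}dx
+Ch^2\int_{a/2}^\infty x^{2\nu-2}|t-x|^{-\gamma}dx\\
&\quad\le C\big(h^2+|h|^{2\beta+1}\big).
\end{split}
\end{equation}
Here the last integral is bounded on $a\le t\le b$ because $2\nu-1<\gamma<1$. As
$h\to0+$, the bound in \eqref{eq:key} is $o(\sigma(h)^2)$, while
\[
\int_{-\infty}^{a/2}k_h(x)^2dx=h^{2\beta}\int_{-1}^{a/(2h)}k_1(v)^2dv\sim\sigma(h)^2;
\]
for $\beta=1$ use $k_1(v)^2\sim1/(4v)$ as $v\to\infty$. This proves \eqref{eq:var}.

If $\beta<1$, then $\int_{a/2}^\infty k_h^2\le Ch^2$, so \eqref{eq:key} remains true
without the indicator. Now \eqref{eq:freeze} follows from $(\sqrt y-\sqrt z)^2\le|y-z|$.
\end{proof}

We use Kolmogorov's continuity theorem in the following form, which results from applying
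\cite[Theorem I.2.1]{RY} and its proof to high moments.

\begin{lemma}\label{lem:K}
Let $\xi$ be a centered Gaussian process on a compact interval $I$ such that
$\|\xi(s)-\xi(t)\|_2\le A|s-t|^\theta$, where $0<\theta\le1$. Then a modification of $\xi$
is H\"older continuous of every order less than $\theta$, and
$\E\sup_{s,t\in I}|\xi(s)-\xi(t)|\le CA$, where $C$ depends only on $\theta$ and $I$.
\end{lemma}

We always work with continuous modifications. By \eqref{eq:var}, $G$ is locally H\"older
continuous on $(0,\infty)$ of every order less than $\beta$. If $\alpha>1/2$, the
stochastic Fubini theorem gives $X(t)=X(1)+\alpha\int_1^tG(s)ds$ a.s.\ for each $t>0$.
Hence $X$ has a continuously differentiable modification on $(0,\infty)$, and
\begin{equation}\label{eq:deriv}
X'=\alpha G\qquad\text{if }\alpha>1/2.
\end{equation}

\subsection{One-sided conditioning}

\begin{lemma}\label{lem:cond}
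Let $u_0<\dots<u_m$ and $s>0$. For $1\le j\le m$ let $\Delta_j=\int_\R f_j(u)B(du)$, where
$f_j\in L^2(\R)$ vanishes on $(u_j,\infty)$ and $\int_{u_{j-1}}^{u_j}f_j^2\ge s^2$. Then
for all $x>0$,
\[
\PP\Big\{\max_{j\le m}|\Delta_j|\le sx\Big\}\le\PP\{|\N|\le x\}^m.
\]
\end{lemma}

\begin{proof}
The noise on $(-\infty,u_{j-1}]$ determines $\Delta_1,\dots,\Delta_{j-1}$. Given this
noise, $\Delta_j$ is normal with variance at least $s^2$. Whatever its conditional mean,
it lies in $[-sx,sx]$ with conditional probability at most $\PP\{|\N|\le x\}$. Apply this
for $j=m,m-1,\dots,1$.
\end{proof}

\section{Small ball probabilities of $W$}

In this section and the next, $\beta<1$. Note that $W(0)=0$ and that
$W(\tau+h)-W(\tau)=\int_\R k_h(\tau-u)B(du)$ has standard deviation $c_\nu|h|^\beta$.

\begin{proposition}\label{prop:small}
The constant in \eqref{eq:lambda} satisfies $0<\lambda_\nu<\infty$.
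\end{proposition}

\begin{proof}
Let $m\ge1$ be an integer. Take $u_j=j/m$, $\Delta_j=W(u_j)-W(u_{j-1})$ and
$s=m^{-\beta}/\sqrt{2\beta}$ in Lemma \ref{lem:cond}. If $Q\ge m$, then
$|\Delta_j|\le2m^{-\beta}\le3s$ for all $j$. Thus
$\PP\{Q\ge m\}\le\PP\{|\N|\le3\}^m$, and $\lambda_\nu>0$.

\v Sid\'ak's inequality \cite{Sid} states that
$\PP\{|\xi_l|\le x_l\text{ for all }l\}\ge\prod_l\PP\{|\xi_l|\le x_l\}$ for every finite,
and hence every countable, centered Gaussian family. For $i\ge0$, consider the $2^{i+1}$
increments of $W$ over the dyadic intervals of length $2^{-i}$ in $[-1,1]$. Let $E_m$ be
the event that, for every $i$, they are all at most $c_\nu2^{-\beta m-\beta|i-m|/2}$ in
absolute value. A dyadic point is reached from $0$ with at most one interval of each
length. So on $E_m$ we have $\|W\|_\infty\le C2^{-\beta m}$, that is, $Q\ge2^m/C$. With
$g(x)=-\ln\PP\{|\N|\le x\}$ and $j=i-m$, \v Sid\'ak's inequality gives
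\[
-\ln\PP(E_m)\le2^{m+1}\sum_{j\in\mathbb Z}2^j\,g\big(2^{\beta(j-|j|/2)}\big).
\]
The series converges, since $g(x)=O(\ln x^{-1})$ as $x\to0$ and $g(x)=O(e^{-x^2/2})$ as
$x\to\infty$. Hence $\PP\{Q\ge2^m/C\}\ge\exp(-C2^m)$ for all $m$, and $\lambda_\nu<\infty$.
\end{proof}

\section{Coupling of $G$ with independent copies of $W$}

Fix $t>0$ and $p>0$. For large $n$ put
\[
r_n=\exp(-n^p),\qquad
G_n(\tau)=t^{\gamma/2}\,\frac{G(t+r_n\tau)-G(t)}{r_n^\beta},\quad|\tau|\le1.
\]

\begin{proposition}\label{prop:couple}
On an extension of the probability space there are processes $W_n$, $n\ge n_0$, each
distributed as $W$, such that $n\|G_n-W_n\|_\infty\to0$ a.s. If $p>1$, they can be chosen
independent.
\end{proposition}

\begin{proof}
The random measure $B_n(A)=r_n^{-1/2}B(t+r_nA)$ is a white noise. Hence
\[
V_n(\tau):=\int_\R k_\tau(-v)B_n(dv)=r_n^{-\beta}\int_\R k_{r_n\tau}(t-u)B(du)
\]
is distributed as $W$. By \eqref{eq:freeze},
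$\|G_n(\tau)-V_n(\tau)\|_2^2\le C(r_n^{2-2\beta}+r_n)\le Cn^{-12}$ for $|\tau|\le1$. If
$p\le1$, take $W_n=V_n$.

If $p>1$, let $A_n=\{v:\delta_n<|v|\le1/\delta_n\}$, where $\delta_n=n^{-L}$. The integral
of $y_+^{2\nu}$ over a subinterval of $[-2,2]$ of length $2\delta_n$ is at most
$C(\delta_n+\delta_n^{2\beta})$. Together with \eqref{eq:k}, this gives, for $|\tau|\le1$,
\[
\int_{\R\setminus A_n}k_\tau(-v)^2dv
\le C\big(\delta_n+\delta_n^{2\beta}+\delta_n^{2-2\beta}\big)\le Cn^{-12},
\]
once we fix $L$ large enough. Define $W_n$ as $V_n$, but with $B_n$ replaced outside $A_n$
by a new white noise, these new noises being independent of each other and of $B$. Then
$W_n$ is distributed as $W$, and $\|V_n(\tau)-W_n(\tau)\|_2^2\le Cn^{-12}$. Since
$r_{n+1}/r_n\le\exp(-n^{p-1})$, the sets $t+r_nA_n$ are pairwise disjoint from some $n_0$
on. The process $W_n$ uses $B$ only on $t+r_nA_n$, so the $W_n$, $n\ge n_0$, are
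independent.

In both cases $R_n=G_n-W_n$ is a centered Gaussian process with $R_n(0)=0$ and
$\|R_n(\tau)\|_2\le Cn^{-6}$. The increments of $W_n$, and by \eqref{eq:var} those of
$G_n$, have standard deviation at most $C|\tau-\tau'|^\beta$. Therefore
\[
\|R_n(\tau)-R_n(\tau')\|_2\le C\min\big\{n^{-6},|\tau-\tau'|^\beta\big\}
\le Cn^{-3}|\tau-\tau'|^{\beta/2}.
\]
Lemma \ref{lem:K} yields $\E\|R_n\|_\infty\le Cn^{-3}$, so that
$\sum_nn\|R_n\|_\infty<\infty$ a.s.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:unif}}
The function
\[
J(r)=\sup_{a\le t\le b}\sup_{0<h\le r}\frac{|G(t+h)-G(t)|}{\sigma(h)\sqrt{2\ln h^{-1}}}
\]
is monotone, so $J(0+)$ exists. By \eqref{eq:deriv} and the definition of $\sigma$, it
suffices to show that $J(0+)\le a^{-\gamma/2}$ a.s., with equality if $\beta<1$. Fix
$0<\ep<\min\{1,b-a\}$.

\emph{Upper bound.} Let $T_n$ be the grid of mesh $e^{-(1+\ep)n}$ in $[a,b+1]$ that starts
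at $a$. It contains at most $Ce^{(1+2\ep)n}$ pairs $s,s'$ with $0<s'-s\le3e^{-n}$. Since
$\PP\{|\N|>x\}\le2e^{-x^2/2}$, the Borel-Cantelli lemma shows that a.s., for all large $n$
and all these pairs,
\[
|G(s')-G(s)|\le\sqrt{2(1+3\ep)n}\ \|G(s')-G(s)\|_2.
\]
Given $t\in[a,b]$ and a small $h$, choose $n$ with $e^{-n}\le h<e^{1-n}$, and round $t$
and $t+h$ down to points $s$ and $s'$ of $T_n$. Each point moves by at most $h^{1+\ep}$.
As $G$ is H\"older continuous of some order greater than $\beta/(1+\ep)$, the increment
changes by $o(h^\beta)$. Moreover, $s,s'$ is one of the pairs above, $s\ge a$,
$s'-s\sim h$ and $n\sim\ln h^{-1}$. All of this is uniform in $t$. By \eqref{eq:var},
$J(0+)\le\sqrt{1+3\ep}\,a^{-\gamma/2}$ a.s. Let $\ep\to0$.

\emph{Lower bound for $\beta<1$.} Fix $M>0$. For small $h$, put
\[
u_j=a+j(M+1)h,\qquad\Delta_j=G(u_j)-G(u_j-h),\qquad m=\Big\lfloor\frac{\ep}{(M+1)h}\Big\rfloor.
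\]
By \eqref{eq:G} and \eqref{eq:k}, Lemma \ref{lem:cond} applies with
$s^2=(a+\ep)^{-\gamma}h^{2\beta}\int_{-1}^Mk_1^2$. For $x=\sqrt{2(1-\ep)\ln h^{-1}}$ we
have $\PP\{|\N|>x\}=h^{1-\ep+o(1)}$, so
\[
\PP\Big\{\max_{j\le m}|\Delta_j|\le sx\Big\}\le\exp\big(-h^{-\ep+o(1)}\big)\to0
\qquad\text{as }h\to0+.
\]
The ratio $sx/(\sigma(h)\sqrt{2\ln h^{-1}})$ does not depend on $h$. It is therefore an
a.s.\ lower bound for every $J(r)$, which gives
\[
J(0+)^2\ge(1-\ep)(a+\ep)^{-\gamma}\,c_\nu^{-2}\int_{-1}^Mk_1(v)^2dv,\quad\text{a.s.}
\]
Let $M\to\infty$ and $\ep\to0$. \qed

\subsection{Proof of Theorem \ref{thm:chung}}
Put $\lambda=\lambda_\nu$, $\psi(r)=(r/\ln\ln r^{-1})^\beta$ and
\[
D(r)=t^{\gamma/2}\sup_{|h|\le r}|G(t+h)-G(t)|,\qquad
\Lambda=\liminf_{r\to0+}\frac{D(r)}{\psi(r)}.
\]
By \eqref{eq:deriv}, we have to show that $\Lambda=\lambda^\beta$ a.s. Take $p>0$, and let
$r_n$ and $W_n$ be as in Section 4. For $\theta>0$, the series
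\[
\sum_n\PP\big\{(\ln n)^\beta\|W_n\|_\infty<\theta^\beta\big\}=\sum_n\PP\{e^{\theta Q}>n\}
\]
converges if $\theta<\lambda$ and diverges if $\theta>\lambda$. Since
$\ln\ln r_n^{-1}=p\ln n$, Proposition \ref{prop:couple} and the two Borel-Cantelli lemmas
give
\begin{equation}\label{eq:seq}
\liminf_{n\to\infty}\frac{D(r_n)}{\psi(r_n)}
=\liminf_{n\to\infty}\,(p\ln n)^\beta\|W_n\|_\infty\ge(p\lambda)^\beta,\quad\text{a.s.},
\end{equation}
with equality if $p>1$. Thus $\Lambda\le(p\lambda)^\beta$ a.s.\ for $p>1$.

If $p<1$, then $\psi(r_{n+1})/\psi(r_n)\to1$, and
$D(r)/\psi(r)\ge D(r_{n+1})/\psi(r_n)$ for $r_{n+1}\le r\le r_n$. Hence \eqref{eq:seq}
gives $\Lambda\ge(p\lambda)^\beta$ a.s. Let $p\to1$ from both sides. \qed

\begin{remark}
(i). If $\|\cdot\|_\infty$ in \eqref{eq:lambda} is taken over $[0,1]$, the same proof gives
Theorem \ref{thm:chung} with $\sup_{0\le h\le r}$ in place of $\sup_{|h|\le r}$.

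(ii). The argument also gives the ordinary LIL \cite[Theorem 1.5(a),(c)]{WX}, with the
constant found in \cite{WXs}. By \cite{MS}, a bounded centered Gaussian process $\xi$ with
maximal variance $v$ satisfies $x^{-2}\ln\PP\{\sup|\xi|>x\}\to-1/(2v)$ as $x\to\infty$.
Hence $\limsup_n\|W_n\|_\infty/\sqrt{2\ln n}\le c_\nu$ a.s., with equality if $p>1$.
Letting $p\to1$ as above, we get
$\limsup_{r\to0+}D(r)/(r^\beta\sqrt{2\ln\ln r^{-1}})=c_\nu$ a.s.

(iii). The small ball estimates for $X$ itself \cite[Theorems 1.2 and 1.3]{WX} are not
needed in this approach, and we do not reprove them.
\end{remark}

\subsection{Proof of Theorem \ref{thm:crit}}
We quote two more facts about finite centered Gaussian families $(\xi_i)$ and $(S_i)$. If
$\|\xi_i-\xi_{i'}\|_2\ge\|S_i-S_{i'}\|_2$ for all $i,i'$, then
$\E\max_i\xi_i\ge\E\max_iS_i$ (the Sudakov-Fernique inequality \cite[Theorem 2.2.3]{AT}).
Also, $\operatorname{Var}(\max_i\xi_i)\le\max_i\operatorname{Var}(\xi_i)$
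\cite[Theorem 5.8]{BLM}.

Let $\alpha=1/2$, $0<\ep<b-a$, $w=(a+\ep)^{-\gamma/2}$ and $\xi(t)=(X(t+h)-X(t))/h$. The
kernel $q=k_h/h$ satisfies
\[
\frac1{2\sqrt{x+h}}\le q(x)=\frac1{\sqrt{x+h}+\sqrt x}\le\frac1{2\sqrt x},\qquad x>0.
\]
Let $s,t\in[a,a+\ep]$ with $d=t-s>h$, and let $0<x<d-h$. At $u=t-x$ and at $u=s-x$, the
quantity $|q(t-u)-q(s-u)|$ equals $q(x)$ and $q(x)-q(x+d)$, respectively. Both are at least
$1/(2\sqrt{x+h})-1/(2\sqrt d)>0$. These two ranges of $u$ are disjoint, and
$|u|^{-\gamma/2}\ge w$ on them. Consequently,
\begin{equation}\label{eq:log}
\|\xi(t)-\xi(s)\|_2^2\ge2w^2\int_h^d\Big(\frac1{2\sqrt y}-\frac1{2\sqrt d}\Big)^2dy
\ge\frac{w^2}2\Big(\ln\frac dh-4\Big).
\end{equation}

Fix an integer $K>e^4$. Put $h=\ep(2K)^{-n-1}$ and $v=\frac w2\sqrt{\ln K-4}$. For
$i\in\{0,\dots,K-1\}^n$ define
\[
t_i=a+2\ep\sum_{j=1}^ni_j(2K)^{-j}\in[a,a+\ep],\qquad S_i=v\sum_{j=1}^n\N_{i_1\dots i_j},
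\]
where the $\N_{i_1\dots i_j}$ are independent standard normal variables. If $i$ and $i'$
first differ in position $j$, then $|t_i-t_{i'}|\ge\ep(2K)^{-j}=h(2K)^{n-j+1}$. By
\eqref{eq:log},
\[
\|\xi(t_i)-\xi(t_{i'})\|_2^2\ge2v^2(n-j+1)=\|S_i-S_{i'}\|_2^2.
\]
Let $\mu_K$ be the expected maximum of $K$ independent standard normal variables. Choosing
$i_1,i_2,\dots$ in turn so as to maximize the next summand shows that
$\E\max_iS_i\ge nv\mu_K$. So $\max_i\xi(t_i)$ has mean at least $nv\mu_K$, and by
\eqref{eq:var} it has variance $O(n)$. Since $\ln h^{-1}\sim n\ln(2K)$, Chebyshev's
inequality shows, as $n\to\infty$, that the limit in \eqref{eq:crit} is a.s.\ at least
$v\mu_K/\ln(2K)$. As $K\to\infty$ we have $\mu_K\sim\sqrt{2\ln K}$, so this bound tends to
$w/\sqrt2$. Let $\ep\to0$. \qed

\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}. Springer, 2007.

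\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{BZ} M. Bramson and O. Zeitouni, Tightness of the recentered maximum of the
two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.} {\bf 65}
(2012), 1--20.

\bibitem{IPT} T. Ichiba, G. Pang and M. S. Taqqu, Path properties of a generalized
fractional Brownian motion. \emph{J. Theoret. Probab.} {\bf 35} (2022), 550--574.

\bibitem{KL} D. Khoshnevisan and C. Y. Lee, On the slow points of fractional Brownian
motion. arXiv:2603.07483.

\bibitem{LZ} C. Y. Lee and T. Zhang, Sharp moduli of continuity for Gaussian fields and
stochastic PDEs via correlation bounds. arXiv:2607.20956.

\bibitem{LL} W. V. Li and W. Linde, Existence of small ball constants for fractional
Brownian motions. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 326} (1998), 1329--1334.

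\bibitem{LS} W. V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball
probabilities and applications. In \emph{Handbook of Statistics} {\bf 19}, North-Holland,
2001, 533--597.

\bibitem{LTW} Y. Li, M. Tong and R. Wang, Exact asymptotics and fractal properties of
generalized fractional Brownian motion. arXiv:2612.06731.

\bibitem{MS} M. B. Marcus and L. A. Shepp, Sample behavior of Gaussian processes. In
\emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. II, 1972, 423--441.

\bibitem{MWX} M. M. Meerschaert, W. Wang and Y. Xiao, Fernique-type inequalities and moduli
of continuity for anisotropic Gaussian random fields. \emph{Trans. Amer. Math. Soc.}
{\bf 365} (2013), 1081--1107.

\bibitem{MR} D. Monrad and H. Rootz\'en, Small values of Gaussian processes and functional
laws of the iterated logarithm. \emph{Probab. Theory Related Fields} {\bf 101} (1995),
173--192.

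\bibitem{PT} G. Pang and M. S. Taqqu, Nonstationary self-similar Gaussian processes as
scaling limits of power-law shot noise processes and generalizations of fractional Brownian
motion. \emph{High Frequency} {\bf 2} (2019), 95--112.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd
ed. Springer, 1999.

\bibitem{Shao} Q.-M. Shao, A note on small ball probability of a Gaussian process with
stationary increments. \emph{J. Theoret. Probab.} {\bf 6} (1993), 595--602.

\bibitem{Sid} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate
normal distributions. \emph{J. Amer. Statist. Assoc.} {\bf 62} (1967), 626--633.

\bibitem{Tal} M. Talagrand, Lower classes for fractional Brownian motion.
\emph{J. Theoret. Probab.} {\bf 9} (1996), 191--213.

\bibitem{WX} R. Wang and Y. Xiao, Exact uniform modulus of continuity and Chung's LIL for
the generalized fractional Brownian motion. \emph{J. Theoret. Probab.} {\bf 35} (2022),
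2442--2479. We refer to the version arXiv:2101.02378.

\bibitem{WXl} R. Wang and Y. Xiao, Lower functions and Chung's LILs of the generalized
fractional Brownian motion. \emph{J. Math. Anal. Appl.} {\bf 514} (2022), 126320.

\bibitem{WXs} R. Wang and Y. Xiao, Strassen's local law of the iterated logarithm for the
generalized fractional Brownian motion. arXiv:2411.15681.

\end{thebibliography}
\end{document}
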